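\documentclass[10pt,amsmath,amssymb,twocolumn,aps,pra]{revtex4-2}
\usepackage{braket}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dket}[1]{\Ket{#1}\!\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HG}{\hat H_\Gamma}

\begin{document}
\title{Exact quantum model for rotating and charged black holes as clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two entangled quantum systems that do not interact: an $\mathfrak{su}(1,1)$ pseudo-spin $\Xi$ and a massive particle $\Gamma$. Coppo, Pranzini and Verrucchi used this setting to reproduce classical radial fall close to a Schwarzschild horizon, with a temperature adjusted to Hawking's value. We keep their $\Xi$, take its energy to be the black hole mass, and construct a self-adjoint Hamiltonian for $\Gamma$ that contains no black hole mass. The Page and Wootters constraint is then exactly the Klein--Gordon equation on the Kerr--Newman spacetime, for every size of $\Xi$. Its classical limit gives timelike orbits of any angular momentum, far from the hole and through the horizon. The same constraint fixes the temperature. We prove that a particle prepared behind the horizon reaches infinity, in the time of the clock, with probability $n/(1+n)$, where $n$ is Hawking's occupation number with its greybody factor. The probabilities of going to and coming from infinity differ exactly by the Boltzmann factor.
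\end{abstract}

\maketitle

\section{Introduction}

In the Page and Wootters (PaW) mechanism, a system evolves because it is entangled with a clock, while the state of the two together is stationary~\cite{PW,Trinity}. When both are described by Generalized Coherent States (GCS), the mechanism survives the quantum-to-classical crossover and yields Hamilton's equations~\cite{Yaffe,Foti}.

Black holes are natural candidates for the role of clock, since in canonical gravity their mass is conjugate to a time variable~\cite{Kuchar}. Quantum fields on superpositions of masses have been studied~\cite{Foo}, and recent works treat the black hole geometry itself relationally~\cite{Fragolino,Wang,Brizuela}.

Coppo, Pranzini and Verrucchi (CPV)~\cite{CPV} asked whether the pull of a black hole $\Xi$ on a test particle $\Gamma$ can arise from a PaW constraint, with no interaction term. Modelling $\Xi$ by an $\mathfrak{su}(1,1)$ pseudo-spin, they recovered the uniformly accelerated motion that approximates radial fall near a Schwarzschild horizon. Their result holds in the classical limit and to first order in the distance from the horizon. The quantum theory of $\Gamma$ is left unspecified, and the map from clock states to particle states is chosen to give the desired motion. The Hawking temperature is imposed as a condition on the state of $\Xi$.

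Here we remove these restrictions without changing $\Xi$. The Kerr--Newman geometry has Kerr--Schild form~\cite{KS}, so its wave operator is linear in the mass $M$. In ingoing coordinates the coefficient of $M$ has a definite sign and can serve as a scalar product. This turns $M$ into the spectral parameter of a self-adjoint operator $\HG$, and the wave equation into an exact non-interacting constraint. The orbits and the radiation both follow from $\HG$.

Our treatment of radiation builds on one-particle derivations of the Hawking effect~\cite{Hawking}. Hartle and Hawking~\cite{HH} related emission to absorption by continuing a path integral. Damour and Ruffini~\cite{DR} continued Kerr--Newman modes around the horizon, and Parikh and Wilczek~\cite{PWil} used a similar deformation in a tunnelling calculation; see also Refs.~\cite{Berezin,Worldline}. The connection formula that we use is that of Ref.~\cite{DR}. What is new, to our knowledge, is the operator $\HG$. Its resolvent selects the continuation, and its unitary evolution turns the relative weights of those approaches into normalized probabilities.

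Section~\ref{s.gcs} collects the properties of $\Xi$. The quantum and classical descriptions of $\Gamma$ are given in Secs.~\ref{s.q} and \ref{s.c} and joined in Sec.~\ref{s.qc}. Hawking's spectrum is derived in Sec.~\ref{s.bh}, the clock is examined in Sec.~\ref{s.clock}, and Sec.~\ref{s.disc} discusses the scope of the model. We set $G=c=k_B=1$, and $\hbar=1$ except where we take the classical limit.

\section{The pseudo-spin in brief}
\label{s.gcs}

As in Ref.~\cite{CPV}, $\Xi$ carries the $\mathfrak{su}(1,1)$ representation with Bargmann index $K=N/2$, realized by $N\ge2$ pairs of bosons. In terms of the usual unscaled generators, its Hamiltonian is
\begin{equation}
\hat H_\Xi=\frac JK(\hat K_0+\hat K_2),\qquad \hat K_2=\frac{\hat K_+-\hat K_-}{2i},
\end{equation}
with $J>0$. The representation can be realized on $L^2(\mathbb R^+,dy)$ by
\begin{equation*}
\hat K_0+\hat K_2=y,\qquad
\hat K_0-\hat K_2=-\partial_yy\partial_y+\frac{(K-\frac12)^2}{y},
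\end{equation*}
with lowest-weight vector proportional to $y^{K-1/2}e^{-y}$~\cite{DFF}. Hence $\hat H_\Xi$ has simple continuous spectrum. We call its spectral variable $M=Jy/K>0$.

Dilations and the flow of $\hat H_\Xi$ act transitively on the Poincar\'e half-plane, so they generate all the GCS~\cite{Perelomov} from the lowest-weight vector. Up to phases, these states are
\begin{gather}
\braket{M|E,t}=g_E(M)\,e^{iMt},\qquad E>0,\ t\in\mathbb R,\\
g_E(M)^2=\frac{(N/E)^N}{(N-1)!}\,M^{N-1}e^{-NM/E}.
\label{e.g}
\end{gather}
We take $g_E\ge0$ and set $g_E(M)=0$ for $M\le0$. The distribution \eqref{e.g} has mean $E$ and variance $E^2/N$. Substituting $y=NM/E$ gives
\begin{equation}
c_N\,g_E(M)^2\,|dE|=\frac{y^{N-2}e^{-y}}{(N-2)!}\,dy,\quad c_N=\frac{N-1}{N}.
\label{e.res}
\end{equation}
The GCS therefore resolve the identity with measure $c_N\,dE\,dt/2\pi$.

\section{The quantum scene}
\label{s.q}

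We adopt the three conditions of Ref.~\cite{CPV}: the two systems do not interact, they are entangled, and together they are isolated. Their joint state obeys
\begin{equation}
(\hat{\mathbb I}_\Gamma\otimes\hat H_\Xi-\HG\otimes\hat{\mathbb I}_\Xi)\dket\Psi=0 .
\label{e.paw}
\end{equation}
In this section we construct $\HG$.

The particle has mass $m>0$ and charge $e$. We fix two real parameters $a,Q$, put $b^2=a^2+Q^2$, and choose any inner radius $r_0>0$. Wave functions depend on $r>r_0$, $v\in\mathbb R$ and $(\theta,\varphi)\in S^2$. With $d\mu=\sin\theta\,dr\,dv\,d\theta\,d\varphi$, the space ${\cal H}_\Gamma$ consists of the functions that vanish at $r_0$ and have finite norm
\begin{equation}
\|\Phi\|^2=\int r\,|\partial_r\Phi|^2\,d\mu .
\label{e.norm}
\end{equation}
The integrand is the probability density. Test functions, meaning smooth functions with compact support in $r>r_0$, are dense. Indeed, their radial derivatives are restricted only by $\int\partial_r\Phi\,dr=0$, and this functional is unbounded because $\int^\infty dr/r$ diverges.

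With $\hat\omega=i\partial_v$ and $\hat L=-i\partial_\varphi$, we define
\begin{align}
\hat W&=(r^2+a^2)\hat\omega-a\hat L-eQr,\nonumber\\
\hat\lambda&=-\frac{\partial_\theta\sin\theta\,\partial_\theta}{\sin\theta}
+\Big(a\hat\omega\sin\theta-\frac{\hat L}{\sin\theta}\Big)^2+m^2a^2\cos^2\theta,\nonumber\\
\hat A&=-\partial_r(r^2+b^2)\partial_r+i(\hat W\partial_r+\partial_r\hat W)+m^2r^2+\hat\lambda,\nonumber\\
\hat P&=-\partial_r\,r\,\partial_r .
\label{e.AP}
\end{align}
None of these operators contains a black hole mass. The Hamiltonian is $\HG=\frac12\hat P^{-1}\hat A$. On test functions this means
\begin{equation}
2r\,\partial_r(\HG\Phi)=\int_r^\infty\hat A\Phi\,d\tilde r,\qquad (\HG\Phi)|_{r_0}=0 .
\label{e.H}
\end{equation}

Integration by parts gives $\braket{S|\HG\Phi}=\frac12\int\bar S\,\hat A\Phi\,d\mu$ for every $S\in{\cal H}_\Gamma$. Since $\hat A$ is formally symmetric, $\HG$ is symmetric. The same identity shows that, for $S,f\in{\cal H}_\Gamma$,
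\begin{equation}
\HG^\dagger S=f\iff \hat AS=2\hat Pf\ \text{ as distributions}.
\label{e.dom}
\end{equation}
To prove essential self-adjointness, we must show that $(\hat A-2z\hat P)S=0$ has no nonzero solution in ${\cal H}_\Gamma$ when $\im z\ne0$.

We Fourier transform in $v$ and expand in the spheroidal harmonics that diagonalize $\hat L$ and $\hat\lambda$. The values $\omega=\pm m$ have measure zero and can be ignored. In each sector $(\omega,L,\lambda)$ the equation becomes
\begin{equation}
(\Delta_zR')'-2iWR'-(iW'+V)R=0,
\label{e.rad}
\end{equation}
where $\Delta_z=r^2-2zr+b^2$ and $V=m^2r^2+\lambda$. For nonreal $z$ there is no singular point on $[r_0,\infty)$. The current
\begin{equation}
j[R]=\im\big[\bar R\,(\Delta_zR'-iWR)\big]
\label{e.j}
\end{equation}
satisfies $j'=-2r\,(\im z)\,|R'|^2$ on solutions.

Infinity is an irregular singular point of rank one. There is a basis of solutions with the differentiable asymptotic forms~\cite{Olver}
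\begin{gather}
u_\pm=e^{ip_\pm r}r^{s_\pm}[1+O(1/r)],\qquad p_\pm=\omega\pm k,\nonumber\\
k^2=\omega^2-m^2,\qquad s_\pm=-1\pm\frac{i(zp_\pm^2-eQp_\pm)}{k}.
\label{e.jost}
\end{gather}
If $\omega^2<m^2$, one solution decays exponentially and the other grows. If $\omega^2>m^2$, we take $k>0$. Then $p_\pm$ are real and nonzero, because $p_+p_-=m^2$, and
\begin{equation*}
r|u_\pm'|^2\sim p_\pm^2\,r^{-1\mp2p_\pm^2\im z/k}.
\end{equation*}
In both cases exactly one solution, up to a factor, has finite norm at infinity. We call it $u_z$. For $\omega^2>m^2$ it is $u_\pm$ when $\pm\im z>0$.

The current of $u_z$ vanishes at infinity, so
\begin{equation}
j[u_z](r)=2\im z\int_r^\infty\tilde r\,|u_z'|^2\,d\tilde r .
\label{e.flux}
\end{equation}
The right-hand side is nonzero at $r=r_0$. Therefore $u_z(r_0)\neq0$, and $u_z$ does not belong to the Hilbert space.

We conclude that \emph{$\HG$ is essentially self-adjoint}, both on ${\cal H}_\Gamma$ and in each sector with $\omega^2\ne m^2$. We keep the symbol $\HG$ for its closure, whose domain and action are given by Eq.~\eqref{e.dom}.

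Because $\hat H_\Xi$ has continuous spectrum, solutions of Eq.~\eqref{e.paw} are ${\cal H}_\Gamma$-valued distributions $\Psi(M)$ on $M>0$. They satisfy $\HG\Psi(M)=M\Psi(M)$ after smearing in $M$. As usual~\cite{Trinity}, the physical ones are $\Psi(M)=\delta(M-\HG)\psi$, where $\psi$ is a unit vector in the positive spectral subspace of $\HG$. The state of $\Gamma$ conditioned on a GCS of $\Xi$ is
\begin{equation}
\psi_{E,t}=\langle E,t\dket\Psi=g_E(\HG)\,e^{-i\HG t}\psi .
\label{e.cond}
\end{equation}
These vectors are all proportional only if $\psi$ is an eigenvector of $\HG$. In every other case $\dket\Psi$ is entangled.

\section{The classical scene}
\label{s.c}

Consider the Kerr--Newman black hole with mass $M$, rotation parameter $a$ and charge $Q$. In ingoing coordinates, with $\Sigma=r^2+a^2\cos^2\theta$, its inverse metric is~\cite{Carter}
\begin{align}
\Sigma\,g_M^{\mu\nu}\pi_\mu\pi_\nu={}&\Delta_M\pi_r^2+2\pi_r\big[(r^2+a^2)\pi_v+a\pi_\varphi\big]\nonumber\\
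&+\pi_\theta^2+\Big(a\sin\theta\,\pi_v+\frac{\pi_\varphi}{\sin\theta}\Big)^2 .
\label{e.metric}
\end{align}
The volume element $\Sigma\,d\mu$ and the potential ${\cal A}=-(Qr/\Sigma)(dv-a\sin^2\theta\,d\varphi)$ do not depend on $M$. The horizons are at $r_\pm=M\pm\sqrt{M^2-b^2}$.

We put $\pi_\mu=p_\mu-e{\cal A}_\mu$, $p=p_r$, $\omega=-p_v$ and $L=p_\varphi$, and write $W$ and $\lambda\ge0$ for the classical counterparts of $\hat W$ and $\hat\lambda$. The square bracket in Eq.~\eqref{e.metric} equals $-W$, and ${\cal A}$ drops out of the last term. Hence
\begin{gather}
\Sigma\,(g_M^{\mu\nu}\pi_\mu\pi_\nu+m^2)=2rp^2\,(h_\Gamma-M),
\label{e.shell}\\
h_\Gamma=\frac{(r^2+b^2)p^2-2Wp+m^2r^2+\lambda}{2rp^2}.
\label{e.h}
\end{gather}
At $p=0$ the left-hand side of Eq.~\eqref{e.shell} equals $m^2r^2+\lambda>0$. Thus $p$ never vanishes on the mass shell, and the whole shell is the level set $h_\Gamma=M$.

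Motion in proper time $\tau$ is generated by $(g_M^{\mu\nu}\pi_\mu\pi_\nu+m^2)/2m$. By Eq.~\eqref{e.shell}, on the shell its Hamiltonian vector field is $rp^2/(m\Sigma)$ times that of $h_\Gamma$. The integral curves $\gamma(t)$ of $h_\Gamma$ with $h_\Gamma=M$ are therefore exactly the timelike geodesics of $g_M$, or the Lorentz-force orbits if $eQ\ne0$. The two parameters are related by
\begin{equation}
\frac{dt}{d\tau}=\frac{rp^2}{m\Sigma}>0 .
\label{e.tau}
\end{equation}
Nothing is singular when an infalling orbit crosses $r_+$.

For $a=Q=0$, these orbits satisfy
\begin{equation}
\frac{\omega^2}{2m}=\frac m2\Big(\frac{dr}{d\tau}\Big)^2+\frac m2\Big(1+\frac{\lambda}{m^2r^2}\Big)\Big(1-\frac{2M}r\Big).
\end{equation}
Setting $\lambda=0$ and expanding to first order in $q=r-2M$ gives the potential $mq/4M$, which is the case treated in Ref.~\cite{CPV}.

\section{From the constraint to the orbits}
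\label{s.qc}

Let $D_\mu=\nabla_\mu-ie{\cal A}_\mu$. Writing the wave operator of Eq.~\eqref{e.metric} in divergence form and comparing with Eq.~\eqref{e.AP}, we find
\begin{equation}
-\Sigma\,(g_M^{\mu\nu}D_\mu D_\nu-m^2)=\hat A-2M\hat P .
\end{equation}
By Eq.~\eqref{e.dom}, the condition $\HG\Psi(M)=M\Psi(M)$ is equivalent to $(\hat A-2M\hat P)\Psi(M)=0$. This proves our first result.

\medskip
\noindent\textbf{Result 1.} \emph{For every $N\ge2$, an ${\cal H}_\Gamma$-valued distribution $\Psi(M)$ solves the non-interacting constraint \eqref{e.paw} if and only if it solves the Klein--Gordon equation on the region $r>r_0$ of the Kerr--Newman spacetime whose mass is the energy $M$ of $\Xi$.}
\medskip

We now take the crossover. We restore $\hbar$ by replacing $\partial$ with $\hbar\partial$ in Eqs.~\eqref{e.norm}--\eqref{e.H} and $t$ with $t/\hbar$ in the phases. We let $\hbar\to0$ with $N\hbar$ fixed, so that both systems become classical together.

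Let $\gamma(t)$, $|t|\le t_*$, be any orbit segment in $r>r_0$ with $h_\Gamma=M>0$. Let $\psi$ be a normalized Gaussian packet of width $\sqrt\hbar$ centred at $\gamma(0)$, multiplied by a fixed cutoff.

We write $O(\hbar^\infty)$ for a quantity smaller than every power of $\hbar$. The wavefront set of a family of test functions is the part of phase space outside which its Gaussian coherent-state amplitudes are $O(\hbar^\infty)$. We call a family of vectors \emph{localized} at $\gamma$ if, for each neighbourhood of $\gamma$, it is $O(\hbar^\infty)$-close in norm to test functions with fixed compact support and wavefront set in that neighbourhood.

We use two standard facts of semiclassical analysis~\cite{Zworski,DZ}. An operator can be inverted up to $O(\hbar^\infty)$ near any compact set where its principal symbol is nonzero. Also, if a pseudodifferential operator $\hat B$ is compactly supported in phase space and has a real principal symbol, then $e^{-it\hat B/\hbar}$ is uniformly bounded for bounded $t$ and moves wavefront sets along the Hamiltonian flow of that symbol.

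The symbol $rp^2$ of $\hat P$ is positive on the orbit. By the first fact there is such a $\hat B$, with principal symbol $h_\Gamma$ near the orbit, for which $2\hat P\hat B-\hat A$ is $O(\hbar^\infty)$ there. If $\Phi$ is a test function with wavefront set on the orbit, Eq.~\eqref{e.H} gives
\begin{equation*}
2r\hbar^2\,\partial_r(\hat B-\HG)\Phi=\int_r^\infty(2\hat P\hat B-\hat A)\Phi\,d\tilde r .
\end{equation*}
The integrand is $O(\hbar^\infty)$ and has fixed compact support, so
\begin{equation}
\|(\HG-\hat B)\Phi\|=O(\hbar^\infty).
\label{e.HB}
\end{equation}
By the second fact, $\tilde\psi_t=e^{-it\hat B/\hbar}\psi$ is a test function with wavefront set $\{\gamma(t)\}$. Equation~\eqref{e.HB}, Duhamel's formula and unitarity give $e^{-it\HG/\hbar}\psi=\tilde\psi_t+O(\hbar^\infty)$ for $|t|\le t_*$.

It remains to include the factor $g_E$ in Eq.~\eqref{e.cond}. Fourier transforming Eq.~\eqref{e.g} gives
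\begin{equation*}
\psi_{E,t}=d_E\int dt'\Big(1-\frac{2iEt'}{N\hbar}\Big)^{-\frac{N+1}2}e^{-i\HG(t+t')/\hbar}\psi ,
\end{equation*}
where $d_E=(2\pi\hbar)^{-1}\int g_E\,dM$ grows at most as a power of $1/\hbar$. For each $\delta>0$, the range $|t'|>\delta$ contributes an amount exponentially small in $N$. In the remaining range we may insert $\tilde\psi_{t+t'}$. Since $\delta$ is arbitrary, $\psi_{E,t}$ is localized at $\gamma(t)$.

To locate $E$, set $\psi_\ell=(\hat B-M)^\ell\psi$. Then $\|\psi_\ell\|=O(\hbar^{\ell/2})$, because the principal symbol of $\hat B-M$ vanishes at the centre of the packet. Let $\hat\Pi_\delta$ be the spectral projector on $|\HG-M|>\delta$. Equation~\eqref{e.HB} gives
\begin{equation*}
\|\hat\Pi_\delta\psi_\ell\|\le\delta^{-1}\|\hat\Pi_\delta\psi_{\ell+1}\|+O(\hbar^\infty),
\end{equation*}
and iteration yields $\|\hat\Pi_\delta\psi\|=O(\hbar^\infty)$. In particular, the negative spectral part of $\psi$, which $g_E$ discards, is negligible. The distribution \eqref{e.res} concentrates exponentially at $y/N=1$, so $E$ concentrates at $M$ as well.

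\medskip
\noindent\textbf{Result 2.} \emph{For $|t|<t_*$, the conditional state $\psi_{E,t}$ is localized at $\gamma(t)$. The total weight $c_N\int\|\psi_{E,t}\|^2dE$ is $1+O(\hbar^\infty)$, and for each $\delta>0$ the range $|E-M|>\delta$ contributes $O(\hbar^\infty)$.}
\medskip

The correspondence between clock states and particle states is thus fixed by the constraint and the initial packet. The clock's energy gives the mass of the hole, and its reading $t$ gives the point reached along the orbit.

\section{A radiating black hole}
\label{s.bh}

We return to $\hbar=1$ and fix a sector with $\omega>m$. The particle is prepared behind the horizon: $\psi$ is any unit vector whose density $r|\psi'|^2$ vanishes for $r>r_1$. We consider a compact interval $I$ of masses on which
\begin{equation}
r_-(M)<r_0<r_1<r_+(M),\qquad W_+\equiv W(r_+)\ne0 .
\label{e.hyp}
\end{equation}
The second condition excludes at most two masses, at the threshold of superradiance. We define
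\begin{equation}
\sigma=\frac{2W_+}{r_+-r_-}=\frac{\omega-L\Omega_H-eU_H}{\kappa}.
\end{equation}
Here $\Omega_H$, $U_H$ and $\kappa$ are $a$, $Qr_+$ and $(r_+-r_-)/2$, each divided by $r_+^2+a^2$. They are the angular velocity, electric potential and surface gravity of the horizon.

We will compute where the particle is as $t\to\pm\infty$. This requires the solutions $u_z$ near the real axis, and then the resolvent of $\HG$.

\subsection{Crossing the horizon}

For $z=M\in I$, the horizon is a regular singular point of Eq.~\eqref{e.rad}, with exponents $0$ and $i\sigma$. For small $x=r-r_+>0$ we have
\begin{equation}
u_+=\alpha f_1(x)+\beta\,x^{i\sigma}f_2(x),
\label{e.frob}
\end{equation}
where $f_1,f_2$ are analytic and equal to $1$ at $x=0$. The exponents do not differ by an integer, and $p_\pm$ do not depend on $z$. Hence $f_1,f_2,u_\pm,\alpha,\beta$ are analytic in $z$ near $I$~\cite{Olver}.

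The coefficients for $u_-$ follow by conjugation. Let $\vartheta'=W/\Delta_M$ outside the horizon. The substitution $R=e^{i\vartheta}F$ turns Eq.~\eqref{e.rad} into the real equation
\begin{equation*}
(\Delta_MF')'+(W^2/\Delta_M-V)F=0 .
\end{equation*}
So $R\mapsto e^{2i\vartheta}\bar R$ maps solutions to solutions. Up to constant phases it exchanges $u_+$ with $u_-$, and $f_1$ with $x^{i\sigma}f_2$. The two coefficients of $u_-$ therefore have moduli $|\beta|$ and $|\alpha|$, in this order. The usual greybody factor of the exterior barrier is ${\cal T}=1-|\alpha/\beta|^2$.

Now let $z\to M\pm i0$. Since $dr_+/dM>0$, the zero of $\Delta_z$ approaches the real axis from above or below, respectively. For $x<0$, the factor $x^{i\sigma}$ then becomes $e^{\pm\pi\sigma}|x|^{i\sigma}$. This is the continuation of Ref.~\cite{DR}. It involves no choice here, because $u_z$ is smooth on the whole half-line for nonreal $z$.

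For real $M$ the current \eqref{e.j} is constant on each side of the horizon. As $x\to0$, the two local solutions contribute $-W_+$ and $+W_+$ times their squared amplitudes, and the cross terms cancel. At infinity, Eq.~\eqref{e.jost} gives $j[u_\pm]=\pm k$. The currents of $u_{M\pm i0}$ outside and inside are therefore
\begin{align}
j^+_{\rm out}&=W_+(|\beta|^2-|\alpha|^2)=k, & j^-_{\rm out}&=-j^+_{\rm out},\nonumber\\
j^+_{\rm in}&=W_+(e^{2\pi\sigma}|\beta|^2-|\alpha|^2), & j^-_{\rm in}&=-e^{-2\pi\sigma}j^+_{\rm in}.
\label{e.currents}
\end{align}
As $W_+$ and $\sigma$ have the same sign,
\begin{equation*}
j^+_{\rm in}=k+W_+(e^{2\pi\sigma}-1)|\beta|^2\ge k>0 .
\end{equation*}
Both inner currents are nonzero, which implies $u_{M\pm i0}(r_0)\ne0$.

\subsection{Escaping to infinity}

By Eq.~\eqref{e.dom}, the vector $R_z=(\HG-z)^{-1}\psi$ solves
\begin{equation}
\Delta_zR'=Y+iWR+2r\psi',\qquad Y'=iWR'+VR,
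\label{e.sys}
\end{equation}
where the first equation defines $Y$. Let $w_z$ be the solution with $R=Y=0$ for $r\ge r_1$. It is analytic in $z$ near $I$, because $\Delta_z$ has no zero on $[r_0,r_1]$. Imposing finite norm and $R_z(r_0)=0$ gives
\begin{equation}
R_z=w_z+C(z)u_z,\qquad C(z)=-\frac{w_z(r_0)}{u_z(r_0)}.
\label{e.resolvent}
\end{equation}

Choose $r_a>r_1$ and $r_b$ such that $r_a<r_+(M)<r_b$ on $I$. Since $u_{M\pm i0}(r_0)\ne0$, the function $R_z$ extends continuously to $I$ from either half-plane, in the Sobolev space $H^1$ of each of the intervals $[r_0,r_a]$ and $[r_b,r_b+1]$.

Let $\chi$ be continuous and supported in $I$, and put $\phi_t=\chi(\HG)e^{-i\HG t}\psi$. On those two intervals, Stone's formula~\cite{RS} reads
\begin{equation*}
\phi_t=\frac1{2\pi i}\int\chi(M)\,e^{-iMt}\,(R_{M+i0}-R_{M-i0})\,dM .
\end{equation*}
The same holds for $\HG\phi_t$, with $M\chi$ in place of $\chi$. By the Riemann--Lebesgue lemma and Plancherel's theorem, the local $H^1$ norms of both vectors tend to zero and are square integrable in $t$. In particular, the probability of $r<r_a$ tends to zero as $t\to\pm\infty$.

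Equation~\eqref{e.dom} also gives the continuity equation
\begin{gather*}
\partial_t\big(r|\phi_t'|^2\big)=-\partial_r\im(\bar\phi_tY_t),\\
Y_t=(r^2+b^2)\phi_t'-2r(\HG\phi_t)'-iW\phi_t .
\end{gather*}
We integrate it against a smooth step falling from $1$ at $r_b$ to $0$ at $r_b+1$. The resulting flux is integrable in $t$, by the bounds just obtained. Hence the probability of $r>r_b$ also has limits as $t\to\pm\infty$.

Write $\|R\|_\rho^2=\int_\rho^\infty r|R'|^2dr$ for $\rho=r_a$ or $r_b$. An existing limit equals its Abel mean, so Plancherel's theorem gives
\begin{align}
\lim_{t\to\pm\infty}\|\phi_t\|^2_\rho
&=\lim_{\epsilon\downarrow0}2\epsilon\int_0^\infty e^{-2\epsilon t}\|\phi_{\pm t}\|_\rho^2\,dt\nonumber\\
&=\lim_{\epsilon\downarrow0}\frac\epsilon\pi\int\|\chi(\HG)R_{M\pm i\epsilon}\|^2_\rho\,dM .
\end{align}
Here $\chi(\HG)$ may be replaced by the number $\chi(M)$. Indeed, if $\nu$ is the spectral measure of $\psi$, the squared error is at most
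\begin{equation*}
\int d\nu(M')\int dM\,\frac\epsilon\pi\,\frac{|\chi(M')-\chi(M)|^2}{(M'-M)^2+\epsilon^2},
\end{equation*}
which tends to zero because $\chi$ is bounded and uniformly continuous. Since $w_z$ vanishes for $r>r_1$, Eqs.~\eqref{e.resolvent} and \eqref{e.flux} now give
\begin{equation}
\lim_{t\to\pm\infty}\|\phi_t\|^2_\rho=\pm\int\frac{dM}{2\pi}\,|\chi(M)\,C(M\pm i0)|^2\,j^\pm ,
\label{e.limit}
\end{equation}
with $j^\pm=j^\pm_{\rm in}$ for $\rho=r_a$ and $j^\pm=j^\pm_{\rm out}$ for $\rho=r_b$.

For $\rho=r_a$, the left-hand side is the conserved norm $\int|\chi|^2d\nu$. As $\chi$ is arbitrary, in the interior of $I$ we have
\begin{equation}
d\nu=\pm|C(M\pm i0)|^2\,j^\pm_{\rm in}\,\frac{dM}{2\pi}.
\label{e.nu}
\end{equation}
Inserting this in Eq.~\eqref{e.limit} with $\rho=r_b$ eliminates $C$ and leaves the ratio ${\cal P}_\pm=j^\pm_{\rm out}/j^\pm_{\rm in}$. Evaluating it with Eq.~\eqref{e.currents} proves our main result.

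\medskip
\noindent\textbf{Result 3.} \emph{Under conditions \eqref{e.hyp}, for every $\psi$ supported behind the horizon as above and every $r_b>\max_Ir_+$,}
\begin{equation}
\lim_{t\to\pm\infty}\int_{r_b}^\infty r|\phi_t'|^2dr=\int|\chi(M)|^2\,{\cal P}_\pm(M)\,d\nu(M),
\end{equation}
\emph{where, with $T_H=\kappa/2\pi$,}
\begin{gather}
{\cal P}_+=\frac{n}{1+n},\qquad n=\frac{{\cal T}}{e^{(\omega-L\Omega_H-eU_H)/T_H}-1},
\label{e.P}\\
{\cal P}_+=e^{-(\omega-L\Omega_H-eU_H)/T_H}\;{\cal P}_- .
\label{e.balance}
\end{gather}
\emph{The rest of the probability accumulates at the horizon radii $r_+(M)$, $M\in I$.}
\medskip

Since $r_b$ is arbitrarily large, ${\cal P}_+$ is the probability of escaping to infinity and ${\cal P}_-$ that of having come from it. Neither depends on $\psi$ or on $r_0$. The odds of escape against capture by the horizon equal $n$, which is Hawking's mean occupation number~\cite{Hawking}. Superradiant modes are included: for them ${\cal T}$ and the denominator of $n$ are both negative. Should $\beta$ vanish for such a mode, Eq.~\eqref{e.P} is read as $n=\infty$ and ${\cal P}_+=1$.

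Equation~\eqref{e.balance} is the relation of Hartle and Hawking~\cite{HH}, now between two limits of one unitary evolution. For a Schwarzschild hole the ratio is $e^{-8\pi M\omega}$. No temperature entered the definition of either subsystem.

The result persists when we condition on a GCS of a finite $\Xi$. Let $E$ be interior to $I$ with $w_E(r_0)\ne0$, so that the density \eqref{e.nu} is positive at $E$. Such states exist: any smooth $w$ that vanishes near $r_1$ defines a $\psi'$ through Eq.~\eqref{e.sys}.

We take $\chi$ to be $g_E$ times a cutoff equal to $1$ near $E$. By Eq.~\eqref{e.g}, this changes $\psi_{E,t}$ by an amount exponentially small in $N$, uniformly in $t$. The density \eqref{e.nu} and ${\cal P}_\pm$ are smooth in $M$, while $g_E^2$ has mean $E$ and variance $E^2/N$. A second-order Taylor expansion therefore shows that, in the normalized state $\psi_{E,t}$, the upper and lower limits of the probability of $r>r_b$ as $t\to\pm\infty$ are both
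\begin{equation}
{\cal P}_\pm(E)+O(1/N).
\end{equation}

In field theory, an emitted mode is in the state $(1-|\xi|^2)\sum_l|\xi|^{2l}\ket l\!\bra l$ with $|\xi|^2=n/(1+n)$~\cite{Wald,BM}. CPV obtain a state of this form from one pair of bosons, and then restrict $\xi$ to match $T_H$. Here the field-theoretic value of $|\xi|^2$, greybody factor included, is computed as the probability ${\cal P}_+$.

\section{An exact clock}
\label{s.clock}

Equation~\eqref{e.cond} gives $i\partial_t\psi_{E,t}=\HG\psi_{E,t}$ for every $N$, so the finite size of the clock does not alter the law of motion. If only $t$ is read, the state of the particle is
\begin{equation}
\varrho_t=c_N\int dE\,\ket{\psi_{E,t}}\!\bra{\psi_{E,t}}=e^{-i\HG t}\varrho_0\,e^{i\HG t}.
\end{equation}
With $\bar M=(M+M')/2$, Eq.~\eqref{e.g} gives
\begin{equation*}
g_E(M)\,g_E(M')=\big(\sqrt{MM'}/\bar M\big)^{N-1}g_E(\bar M)^2 .
\end{equation*}
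By Eq.~\eqref{e.res}, $\varrho_0$ is then $\ket\psi\!\bra\psi$ with its $(M,M')$ components multiplied by $[\cosh(\frac12\ln(M/M'))]^{1-N}$. Using $\cosh y\le e^{y^2/2}$, we obtain for $\psi_t=e^{-i\HG t}\psi$
\begin{equation}
\braket{\psi_t|\varrho_t|\psi_t}\ge1-\frac{N-1}{4}\,{\rm Var}_\nu(\ln M).
\end{equation}
The loss of coherence is independent of $t$, so the clock does not degrade as it runs. Moreover, the measure \eqref{e.nu} is absolutely continuous, so $\braket{\phi_0|\phi_t}\to0$ for the states of Sec.~\ref{s.bh}. Their history never recurs.

Unlike in Ref.~\cite{CPV}, the reading $t$ is not the proper time of the particle. It increases with proper time according to Eq.~\eqref{e.tau}, from which $\tau$ can be recovered along any orbit. Its meaning follows from its being conjugate to the mass: by the Hamilton--Jacobi relation $t=\partial S/\partial M$, it measures how the particle's action $S$ responds to a change in the mass of the hole.

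\section{Discussion}
\label{s.disc}

The pseudo-spin of Ref.~\cite{CPV}, with its Hamiltonian unchanged, supports the full dynamics of a massive scalar particle around a Kerr--Newman black hole. One constraint gives the wave equation at finite $N$, the orbits in the classical limit, and the Hawking spectrum at long clock times. The geodesics become the flow of $h_\Gamma$ by the familiar step of solving a constraint for one variable. The step carries over exactly to the quantum theory because the wave operator is linear in $M$ and $\hat P$ is positive.

The model has definite limits. The operators $\hat A$ and $\hat P$ are read off the known geometry, so we do not derive Einstein's equations. Only the mass is an operator of $\Xi$; the parameters $a$ and $Q$ belong to $\HG$. The mass is conserved, so there is no evaporation. The assumption $m>0$ is used both to keep $p\neq0$ and to prove self-adjointness.

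Result 3 concerns a single particle, with the positive density \eqref{e.norm} rather than the Klein--Gordon charge. As in Stueckelberg's description of pair creation~\cite{Stueckelberg}, the parameter $t$ can advance while the worldline runs backward in spacetime. This is why a particle prepared inside can be found outside. We have not constructed the many-particle state of the radiation, nor identified it with the bosons of $\Xi$.

Two extensions suggest themselves. One is to treat the angular momentum and charge of the hole as further clock variables. The other is to let the emitted energy be subtracted from $M$, which would allow a comparison with the back-reaction corrections of Ref.~\cite{PWil}.

\end{document}
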